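\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\pa}{\partial}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}

\title{Susceptibility fluctuations in the planar vortex glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
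Hwa and Fisher predicted in 1994 that the magnetic susceptibility of a planar array of flux lines in a random potential is not self-averaging.
We prove this for the tilt susceptibility of non-intersecting directed polymers on a long cylinder, in the continuum limit and at every positive density.
We compute the limiting covariance of the susceptibilities at two values of the field.
In particular, the ratio of the variance to the mean tends to an explicit positive function of the density, which approaches $1/6$ in the low temperature limit.
\end{abstract}

\section*{Introduction}
A planar array of flux lines in a dirty superconductor is modelled by a positive density of non-intersecting directed polymers in a common white noise potential (\cite{Kar}).
This system is called the planar vortex glass. It is expected to lie in the low temperature phase of the Cardy--Ostlund model (\cite{CO}), as are dimer models with random weights.

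The mean response of the lines to a transverse field is the same as without disorder, because of a statistical symmetry.
Hwa and Fisher (\cite{HF}) argued that the glass shows itself in the \emph{fluctuations} of the response.
The relative variance of an ordinary thermodynamic quantity decays like the inverse of the area.
They predicted that the relative variance of the susceptibility does not decay when the sample is enlarged, and that its limit depends only on the temperature and the geometry.
Their argument is a renormalization group expansion near the glass transition.
In this paper we prove the failure of self-averaging for long cylinders and find the limit at all temperatures.

We regularize the model by the periodic O'Connell--Yor polymer.
Let $B_j$ ($j\in\Z/N\Z$) be independent two-sided Brownian motions and let $k$ be odd.
A configuration is a path $(I_t)_{0\le t\le T}$ of $k$-element subsets of $\Z/N\Z$, with free ends, in which particles jump from $j$ to a vacant site $j+1$.
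Its winding number is the number of jumps divided by $N$. Put
\[
Z_T(y):=\int\exp\Bigl(y\cdot\mathrm{wind}(I)+\sum_j\int_0^T\mathbf 1_{j\in I_t}\,dB_j(t)\Bigr)dI,
\qquad \chi_T(y):=\pa_y^2\log Z_T(y),
\]
where $dI$ is counting measure on the sequences of subsets times Lebesgue measure on the jump times.
The {\it susceptibility} $\chi_T$ is the Gibbs variance of the winding number in a given sample.

The continuum limit on a circle of length $L$ is the limit $N\to\infty$ at the field
\[
y_N:=N\log(N/L),
\]
with time measured in units of $N/L$. In these units the diffusivity and the noise strength are $1$. We study
\[
\cF_{k,L}(\theta):=\lim_{N\to\infty}\lim_{T\to\infty}
\frac{\Cov\bigl(\chi_T(y_N+\theta),\chi_T(y_N)\bigr)}{\E\,\chi_T(y_N)}.
\]
In the thermodynamic limit the only parameter is the density $\rho=k/L$. For a fixed physical system it is proportional to the cube of the temperature (see \cite{EK2}).
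Our results are the following.
\begin{itemize}
\item The limit $\cF_{k,L}(\theta)$ exists and is an explicit integral (Theorem \ref{thm_finite}).
\item For every $\rho>0$ and $\theta\in\R$ we have (Theorem \ref{thm_main})
\[
\lim_{k\to\infty}\cF_{k,k/\rho}(\theta)=\cF_\rho(\theta):=
\frac1{\pi^2}\int_0^\infty\cos\frac{\theta u}{\pi}\,\frac{u^2}{\sinh^2u}\,
\frac{\xi^2(\xi+\coth u)}{(1+2\xi\coth u+\xi^2)^{3/2}}\,du,
\]
where $\xi=u/(2\pi^2\rho)$.
\item We have $0<\cF_\rho(0)<1/6$. Moreover $\cF_\rho(0)\to1/6$ as $\rho\to0$, and $\cF_\rho(0)\sim3\zeta(3)/(4\pi^6\rho^2)$ as $\rho\to\infty$ (Corollary \ref{cor_main}).
\end{itemize}
For a long cylinder of continuum length $\ell=TL/N$, the mean of $\chi$ is asymptotic to $\rho\ell/L$ (see \eqref{eq_mean}). Hence, with the limits taken in the order above,
\[
\frac{\Var\chi}{(\E\chi)^2}\sim\frac{\cF_\rho(0)}{\rho}\cdot\frac L\ell .
\]
The size of the sample enters only through the aspect ratio, as predicted.
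We do not treat bounded aspect ratios, and we do not prove that other regularizations give the same limit.

The closest earlier results are as follows.
\begin{itemize}
\item Sample dependent magnetic response of a planar vortex array was observed in \cite{Bol}. The prediction of \cite{HF} was tested by simulations of random dimers in \cite{ZLH}.
\item The replica Bethe ansatz, which is not rigorous, gives the mean and the cumulants of the free energy at one value of the field (\cite{Kar,EK2}). See \cite{EK1} for consequences for the response of a dilute array and \cite{MSK} for recent numerics. One and two lines on a cylinder are treated by replicas in \cite{BD} and \cite{DL}.
\item For $k=1$ there is a rigorous theory. Gu and Komorowski (\cite{GK}) expressed the diffusivities of the free energy and of the winding number through Brownian bridges. Corwin, Gu and Sorensen (\cite{CGS}) found the jointly invariant measures for several fields and deduced a formula for the covariance of the free energies.
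\item Stationary measures for finitely many non-intersecting polymers on the line are described in \cite{BL}. At positive density, Duits and Van Peski (\cite{DV}) used the invariance of Gamma weights under domino shuffling to study the free energy and the turning points of a disordered Aztec diamond.
\end{itemize}
We know of no earlier proof of the prediction at positive density, and of no earlier formula for $\cF_\rho$, even a conjectural one.

After preliminaries in \S\ref{sec_pre}, we reduce the covariance in \S\ref{sec_ibp} and \S\ref{sec_darboux} to the mean of one function of two independent points of the positive Grassmannian.
Such a point is the kernel of a periodic difference operator of order $k$.
In \S\ref{sec_exchange} we compute the corresponding mean for products of first order operators, by exchanging the factors one pair at a time.
In \S\ref{sec_cont} we pass from these products to the Grassmannian by analytic continuation.
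The limits are taken in \S\ref{sec_limit}.

\subsection*{Notation}
Throughout, $k=2r+1$ and $N\ge16k$. The indices $a,b$ run over $\{-r,\dots,r\}$, and $\Delta$ is the Vandermonde polynomial in $k$ variables.
For a field $y$ we write $z=e^y$ and $s=e^{y/N}$. For two fields $y_1,y_2$ we write $\pa_i=\pa/\pa y_i$.
The shift of sequences is $(S\psi)_j=\psi_{j-1}$.
A $k$-dimensional space $V$ of sequences is represented by a frame with rows $V_j\in\R^k$, and we put
\[
p_j(V):=\det(V_{j-k+1},\dots,V_j).
\]
Until \S\ref{sec_limit}, constants may depend on $k$ and $N$.

\section{Preliminaries}\label{sec_pre}
\subsection{Transfer matrices}
We allow the field $y$ to be a bounded function of time. Let $M(t,t')$ be the fundamental solution of
\begin{equation}\label{eq_sde}
d\psi_j=s\,\psi_{j-1}\,dt+\psi_j\circ dB_j
\end{equation}
on $N$-periodic sequences, in the Stratonovich sense.
Since $k$ is odd, the derivation of $\Lambda^k\R^N$ induced by $S$ is the adjacency matrix of the allowed jumps.
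So $\Lambda^kM(T,0)$ has positive entries, and their sum is $Z_T$.

\begin{lem}\label{lem_local}
Consider fields $y+\sum_i\varepsilon_i\varphi_i$ with finitely many parameters $\varepsilon_i$.
Let $v_n$ be the vector of logarithms of the entries of $\Lambda^kM(0,-n)\mathbf 1$, modulo constant vectors.
As $n\to\infty$, $v_n$ and each of its $\varepsilon$-derivatives converge exponentially fast in every $L^p$, $p<\infty$.
The estimates are uniform for bounded $y,\varphi_i,\varepsilon_i$. The limit is unchanged if $\mathbf 1$ is replaced by another positive vector.
\end{lem}
\begin{proof}
Let $A$ be the transfer matrix of a unit time interval.
Its entries have all positive moments and, by Jensen's inequality, all negative moments.
Their $\varepsilon$-derivatives have all moments too, since each derivative inserts a factor bounded by a multiple of the number of jumps.
Hence every derivative of $(v,\varepsilon)\mapsto\log(Ae^v)$ is bounded, uniformly in $v$, by a variable with all moments. The same holds for the oscillation of $\log(Ae^v)$.

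By Birkhoff's theorem (\cite{Bir}), this map contracts the oscillation seminorm by a factor $\tau(A)<1$. These factors are independent for disjoint intervals, and $\E\tau^p$ is bounded away from $1$.
This proves the claim for $v_n$.
An $\varepsilon$-derivative of order $m$ obeys an affine recursion. Its linear part contracts by $\tau$, and its inhomogeneous part involves only derivatives of lower order.
Induction on $m$ and H\"older's inequality finish the proof.
\end{proof}

\subsection{The infinite cylinder}
\subsubsection{}
Let $\Gr_+$ be the set of $k$-planes in $\R^N$ with positive Pl\"ucker coordinates.
By Lemma \ref{lem_local}, the noise before time $t$ determines a plane $V(t)\in\Gr_+$ which is transported by \eqref{eq_sde}.
In the same way the noise after time $t$ determines $U(t)\in\Gr_+$ for the adjoint equation. We put
\[
P:=V(U^\tp V)^{-1}U^\tp,\qquad J:=\frac sN\tr(SP).
\]
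Then $P_{jj}(t)$ is the Gibbs probability that $j$ is occupied, $J(t)$ is the Gibbs mean of the winding rate, and
\begin{equation}\label{eq_lax}
dP=[\,sS\,dt+\mathrm{diag}(\circ\,dB),P\,].
\end{equation}

For constant fields let $\lambda(y):=\lim T^{-1}\E\log Z_T(y)$ and
\[
R(y_1,y_2):=\int_\R\Cov\bigl(J_{y_1}(0),J_{y_2}(t)\bigr)\,dt.
\]
The derivative $\pa_y\log Z_T$ is the time integral of the finite volume version of $J$.
By Lemma \ref{lem_local}, this integrand and its derivatives at time $t$ are approximated, with error $O(e^{-cn})$ in $L^p$, by functions of the noise in $[t-n,t+n]$.
Hence $\lambda$ and $R$ are smooth, and
\begin{equation}\label{eq_Tlim}
\frac{\E\chi_T(y)}T\to\lambda''(y),\qquad
\frac{\Cov(\chi_T(y_1),\chi_T(y_2))}T\to\pa_1\pa_2R .
\end{equation}

\subsubsection{}
For a constant field, the substitution $\hat\psi_j=s^{-j}\psi_j$ removes the factor $s$ from \eqref{eq_sde}. It maps periodic sequences to
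\[
E_z:=\{\psi\mid\psi_{j-N}=z\psi_j\}.
\]
We identify each $E_z$ with $\R^N$ by $(\psi_1,\dots,\psi_N)$, and write $\hat V,\hat U,\hat P$ for the objects above in this {\it twisted gauge}.

\section{Gaussian integration by parts}\label{sec_ibp}
\subsection{A conservation law}
Take smooth fields $y_1(t),y_2(t)$ such that $\theta=y_2-y_1$ does not vanish. Let $P_1,P_2$ be the corresponding projections for the same noise. Put
\[
\kappa(d):=\frac{e^{\theta d/N}}{e^\theta-1}\quad(1\le d\le N),\qquad
\Xi:=\sum_{i,j}\kappa(i-j)P_{1,ij}P_{2,ji},
\]
where $\kappa$ is extended periodically. Let $\Xi'$ be the same sum with $\pa_\theta\kappa$ in place of $\kappa$.

\begin{lem}\label{lem_cons}
We have $\dot\Xi=\sum_jP_{1,jj}\dot P_{2,jj}+\dot\theta\,\Xi'$. For constant fields,
\[
-\E\,\Xi'=K(y_1,y_2):=\frac{\E\tr(\hat P_1\hat P_2)}{4\sinh^2(\theta/2)}.
\]
\end{lem}
\begin{proof}
By \eqref{eq_lax} the noise cancels in $P_{1,ij}P_{2,ji}$ and in $P_{2,jj}$. After shifting indices,
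\[
\dot\Xi-\dot\theta\,\Xi'=\sum_{i,j}\bigl(s_1\kappa(i-j+1)-s_2\kappa(i-j)\bigr)P_{1,ij}\,(P_{2,j,i+1}-P_{2,j-1,i}).
\]
The first factor equals $-s_2\delta_{ij}$, and $\dot P_{2,jj}=s_2(P_{2,j-1,j}-P_{2,j,j+1})$. This gives the first claim.

With $q=e^{\theta/N}$ we have
\begin{gather*}
-4\sinh^2(\theta/2)\,\pa_\theta\kappa(d)=\Bigl(1-\frac dN\Bigr)q^d+\frac dN\,q^{d-N},\\
\tr(\hat P_1\hat P_2)=\sum_{i,j=1}^Nq^{i-j}P_{1,ij}P_{2,ji}.
\end{gather*}
The second claim follows, since $\E[P_{1,ij}P_{2,ji}]$ depends only on $i-j$ modulo $N$.
\end{proof}

\subsection{The covariance of the currents}
\begin{prop}\label{prop_ibp}
For $y_1\ne y_2$ we have $R=(\pa_1+\pa_2)K$.
\end{prop}
\begin{proof}
Take $\varphi_1,\varphi_2\in C_c^\infty(\R)$ and put $Y_i=\int\varphi_iJ_{y_i}\,dt$. Consider also the fields $y_i+\varepsilon_i\varphi_i$. Derivatives in $\varepsilon$ are taken at $0$.
The Malliavin derivative of $Y_i$ is
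\[
D_{j,t}Y_i=\pa_{\varepsilon_i}P_{i,jj}(t).
\]
Indeed, in finite volume both sides are the same mixed derivative of $\log Z$, and Lemma \ref{lem_local} allows us to pass to the limit.
By the same lemma and \eqref{eq_lax}, $D_{j,t}Y_i$ and its $t$-derivative decay exponentially in $L^2$ as $|t|\to\infty$.

Replacing $\varphi_2$ by $\varphi_2(\cdot+h)$ translates all Wiener chaos kernels of $Y_2$ by $h$. Differentiating in $h$, we get
\begin{equation}\label{eq_kms}
\Cov\Bigl(Y_1,\int\dot\varphi_2J_{y_2}\,dt\Bigr)=\E\sum_j\int D_{j,t}Y_1\;\pa_tD_{j,t}Y_2\,dt,
\end{equation}
because on the $m$-th chaos, with kernels $u_1,u_2$, both sides equal $m\cdot m!\,\langle u_1,\pa_{t_1}u_2\rangle$.
By Lemma \ref{lem_cons} the right-hand side is
\[
-\int\bigl(\dot\varphi_2\,\pa_{\varepsilon_1}\E\,\Xi'(t)-\dot\varphi_1\,\pa_{\varepsilon_2}\E\,\Xi'(t)\bigr)dt.
\]
There is no boundary term, since $\pa_{\varepsilon_1}\pa_{\varepsilon_2}\E\,\Xi(t)\to0$ as $|t|\to\infty$.

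Now replace $\varphi_i(t)$ by $\varphi_i(t/n)$ and let $n\to\infty$.
Lemma \ref{lem_local} gives $-\pa_{\varepsilon_i}\E\,\Xi'(t)=\varphi_i(t/n)\,\pa_iK+o(1)$ uniformly in $t$.
So \eqref{eq_kms} becomes $R\int\varphi_1\dot\varphi_2=(\pa_1+\pa_2)K\int\varphi_1\dot\varphi_2$.
\end{proof}

\section{Stationary law and Darboux transformation}\label{sec_darboux}
From now on fields are constant. We work in the twisted gauge and omit the hats.

\subsection{Difference operators}
\subsubsection{}
Let $\mathcal A_k$ be the space of operators
\[
\cD=S^k-c_1S^{k-1}+c_2S^{k-2}-\dots+(-1)^kc_k
\]
with $N$-periodic coefficients. Put $w_j:=c_{1,j}$ and $W:=\sum_{j=1}^Nw_j$. The {\it monodromy} of $\cD$ is the action of $S^N$ on $\ker\cD$.
A positive plane $V\subset E_z$ is the kernel of a unique $\cD_V\in\mathcal A_k$, whose monodromy is the scalar $z$.

Let $\se$ and $\sh_j$ be the vector fields induced by $S$ and by scaling the $j$-th coordinate. Then $V(t)$ is a diffusion with generator $\se+\frac12\sum\sh_j^2$. By Cramer's rule,
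\begin{equation}\label{eq_w}
w_j=\frac{\det(V_{j-k},V_{j-k+2},\dots,V_j)}{p_j}=\frac{\se\,p_j}{p_j}.
\end{equation}
In particular $\sh_{j-k}W=w_j-w_{j-1}$ and $\sum_j\sh_j^2W=2W$.

\subsubsection{}\label{subsub_MR}
In the periodic gauge let $\Omega=dv/(p_1\cdots p_N)$, where $v$ denotes the affine coordinates on $\Gr_+$. We transport $\Omega$ to each $E_z$.
Under this identification $W$ is $s$ times a fixed function on $\Gr_+$, the superpotential of Marsh and Rietsch.

We use the following result of \cite{MR}. There are global coordinates $\Gr_+\cong\R_{>0}^{k(N-k)}$, indexed by the vertices of a $k\times(N-k)$ grid, in which $\Omega$ is the multiplicative Haar measure and
\[
W=\sum_{\text{arrows}}x_{\mathrm{head}}/x_{\mathrm{tail}}.
\]
Here the grid is oriented from one corner to the opposite one, and one further arrow joins each of these corners to a vertex with a fixed positive value.
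So in logarithmic coordinates $W$ has positive definite Hessian and grows exponentially.

The unique critical point of $W$ is an $S$-invariant plane. By the Perron--Frobenius theorem it is the kernel of
\begin{equation}\label{eq_min}
\cD_0=\prod_a\bigl(S-e^{(y+2\pi ia)/N}\bigr).
\end{equation}
We put $\cZ_k(y):=\int_{\Gr_+}e^{-W}\Omega$.

\subsection{The Burke property}
Fix $z_0>0$ and let $\cD(t)$ be the operator of $V_{z_0}(t)$. Define
\[
d\tilde B_j:=dB_{j-k}+(w_{j-1}-w_j)\,dt.
\]
Then we have
\begin{equation}\label{eq_inter}
d\cD+\cD\,(S\,dt+\circ\,dB)=(S\,dt+\circ\,d\tilde B)\,\cD .
\end{equation}
Indeed, the difference of the two sides annihilates $V_{z_0}$, and it has order less than $k$ by the choice of $\tilde B$.
The next statement is a Burke property in the sense of \cite{OY}. For $k=1$ see also \cite{CGS}.

\begin{prop}\label{prop_burke}
The law of $V(0)$ is $e^{-W}\Omega/\cZ_k$, and $\tilde B$ has the same law as $B$. Moreover $\lambda=-\pa_y\log\cZ_k$.
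\end{prop}
\begin{proof}
Take $B=0$ in \eqref{eq_inter} and sum the coefficients of $S^{k-1}$ over a period. This gives
\[
\se W=-\frac12\sum_j(w_j-w_{j-1})^2=-\frac12\sum_j(\sh_jW)^2 .
\]
The fields $\sh_j$ preserve $\Omega$, and $\mathrm{div}_\Omega\,\se=-W$ by \eqref{eq_w}. So the adjoint of the generator multiplies $e^{-W}\Omega$ by
\[
W+\se W+\frac12\sum_j\bigl((\sh_jW)^2-\sh_j^2W\bigr)=0.
\]

Put $\beta_j(t)=\tilde B_{j+k}(t)-\tilde B_{j+k}(0)$. The pair $(V,\beta)$ has the generator
\[
\se+\frac12\sum_j(\sh_j+\pa_{\beta_j})^2-\sum_j(\sh_jW)\,\pa_{\beta_j}.
\]
Apply its adjoint to the product of $e^{-W}\Omega$ and the heat kernel in $\beta$. The terms of first order in $\pa_\beta$ cancel, so this product solves the forward equation.
The diffusion has smooth coefficients and does not explode. Its martingale problem is therefore well posed, and the forward equation has a unique solution among probability measures (\cite[Ch.~4, \S9]{EtK}).
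Hence $e^{-W}\Omega/\cZ_k$ is stationary, and it is the law of $V(0)$ by Lemma \ref{lem_local}.
Also $\beta(t)$ is a Gaussian vector of covariance $t\cdot\mathrm{id}$ independent of $V(t)$. By the Markov property, $\beta$ has independent increments.

Finally, \eqref{eq_w} shows that $\log p_j$ has drift $w_j$ along a solution. So $\lambda=\E W/N=-\pa_y\log\cZ_k$.
\end{proof}

\subsection{Transformation of the planes}
Consider the operator $\cD(0)$ on $E_z\cong\R^N$. It is affine in $z$, and the coefficient of $z$ involves only the last $k$ coordinates.
Let $\Pi$ be the projection onto $V_{z_0}$ along the subspace where these coordinates vanish. Then
\begin{equation}\label{eq_AQ}
\cD(0)|_{E_z}=A\,\bigl(1-\Pi+(z-z_0)\Pi\bigr),
\end{equation}
where $A$ is the restriction to $E_{z_0+1}$. It is invertible since $\ker\cD(0)\subset E_{z_0}$.
In the decomposition $\mathrm{im}\,\Pi\oplus\ker\Pi$ we write $V_z=\binom1{v(z)}$ and $U_z^\tp=(1,u(z))$ at time $0$. Note that $v(z_0)=0$.

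\begin{lem}\label{lem_planes}
For all $z>0$, the planes associated with the noise $\tilde B$ are
\[
\tilde V_z=A\binom1{v(z)/(z-z_0)},\qquad \tilde U_z^\tp=\bigl(1,(z-z_0)u(z)\bigr)A^{-1}.
\]
\end{lem}
\begin{proof}
Let $z\ne z_0$. By \eqref{eq_inter} we have $\tilde M(0,-t)=\cD(0)M(0,-t)\cD(-t)^{-1}$ on $E_z$.
The normalized matrix $\Lambda^kM(0,-t)$ is asymptotically of rank one with image $\Lambda^kV_z$, and $\cD(-t)^{\pm1}$ is tight by stationarity.
Hence $\tilde V_z=\cD(0)V_z$. In the same way $\tilde U_z^\tp=U_z^\tp\cD(0)^{-1}$.
Now use \eqref{eq_AQ}, and continuity at $z=z_0$.
\end{proof}

\subsection{Conclusion}
Put
\[
f(y_1,y_2):=\E\log\det\bigl(U_{z_1}^\tp V_{z_2}\bigr),
\]
where the last $k$ rows of each frame form the identity matrix.
The two planes are independent, since one depends on the future and the other on the past.

\begin{thm}\label{thm_R}
We have $R=-(\pa_1+\pa_2)\,\pa_1\pa_2f$.
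\end{thm}
\begin{proof}
By continuity we may assume $z_1\neq z_2$. Consider the following two functions of the noise, which do not depend on the choice of frames:
\[
\mathsf a=\pa_{z_1}\pa_{z_2}\log\det(U_{z_1}^\tp V_{z_2}),\qquad
\mathsf b=\frac{k-\tr(P_1P_2)}{(z_1-z_2)^2}.
\]
Lemma \ref{lem_planes} with $z_0=z_1$ gives
\[
(z_1-z_2)^2\,\mathsf a(\tilde B)=\tr\,u(z_1)\bigl((z_2-z_1)v'(z_2)-v(z_2)\bigr).
\]
With $z_0=z_2$, and the corresponding $\tilde B,u,v$, it gives
\[
(z_1-z_2)^2\,\mathsf b(\tilde B)=\tr\,\bigl(1+u(z_1)v(z_1)\bigr)^{-1}u(z_1)\bigl(v(z_1)+(z_2-z_1)v'(z_2)\bigr).
\]
Both right-hand sides are equal to
\[
\tr\,(U_{z_1}^\tp V_{z_1})^{-1}U_{z_1}^\tp\bigl(V_{z_1}-V_{z_2}+(z_2-z_1)\,\pa_{z}V_{z}|_{z=z_2}\bigr).
\]
So $\E\mathsf a=\E\mathsf b$ by Proposition \ref{prop_burke}. This says that
\[
K=\frac{k}{4\sinh^2((y_1-y_2)/2)}-\pa_1\pa_2f,
\]
and Proposition \ref{prop_ibp} completes the proof.
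\end{proof}

\section{Exchange of first order operators}\label{sec_exchange}
\subsection{The energy}
Let $\cD,\cD'$ be monic operators whose monodromies have disjoint spectra.
There is a unique $S^N$-invariant space $Y$ which $\cD$ maps isomorphically onto $\ker\cD'$. We define the {\it energy}
\[
H(\cD,\cD'):=\frac1N\sum_{j=1}^N\log\Bigl|\frac{p_j(Y)}{p_j(\cD Y)}\Bigr|,
\]
where the minors have size $\dim Y$. It is a version of the geometric coenergy of \cite{Fri}.
At operators $\prod(S-s_a)$ and $\prod(S-s'_b)$ with constant coefficients and $\re s_a>\re s'_b$, the ratios are finite and non-zero.
Near such a complex point, $H$ denotes the holomorphic branch with value $-\sum\log(s_a-s'_b)$.

Let $\cH(y_1,y_2)$ be the mean of $H(\cD_V,\cD_{V'})$, where $V$ and $V'$ are independent and stationary for $y_1$ and $y_2$.

\begin{lem}\label{lem_Hf}
Let $y_1>y_2$. Then $H$ is real analytic on $\Gr_+\times\Gr_+$ and is $O(\log(2+W+W'))$. Moreover
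\[
\pa_1\pa_2f=\pa_1\pa_2\cH+\frac{k}{4\sinh^2((y_1-y_2)/2)}.
\]
\end{lem}
\begin{proof}
Use \eqref{eq_AQ} with $z_0=z_1$. The last $k$ rows of $Y=\cD^{-1}V'$ are
\[
(z_2-z_1)^{-1}(1,0)A^{-1}V'=(z_2-z_1)^{-1}\tilde U_{z_1}^\tp V'.
\]
The plane $\tilde U_{z_1}$ is a function of $V$ and has the law of $U_{z_1}$. The $N$ terms of $H$ have the same mean.
So $\cH-f+k\log(z_1-z_2)$ depends only on $y_1$, which gives the identity.

The plane $\tilde U_{z_1}$ is positive for almost every $V$, hence non-negative for every $V$.
So $e^{NH}$ is a rational function without zeros or poles on $\Gr_+\times\Gr_+$. Since $W+W'$ is proper, the bound follows from the \L ojasiewicz inequality.
\end{proof}

\subsection{One exchange}
\subsubsection{}
For first order operators $S-x$ the stationary measure is
\[
\nu_y(dx)=e^{-\sum x_j}\,\delta\Bigl(\sum\log x_j-y\Bigr)\prod\frac{dx_j}{x_j}
\]
on $\R_{>0}^N$. By Mellin inversion its mass is
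\begin{equation}\label{eq_MB}
\cZ(y)=\frac1{2\pi i}\int_{1+i\R}\Gamma(\mu)^Ne^{-\mu y}\,d\mu .
\end{equation}

The map from $x^{(1)},\dots,x^{(m)}$ to the coefficients $c$ of $(S-x^{(m)})\cdots(S-x^{(1)})$ has the Jacobian
\begin{equation}\label{eq_miura}
dc=\pm\prod_{i<l}(z^{(i)}-z^{(l)})\,dx,\qquad z^{(i)}:=\prod_jx^{(i)}_j .
\end{equation}
To see this, write the product as $\mathcal E(S-x^{(1)})$. Its differential is $\delta\mathcal E\,(S-x^{(1)})-\mathcal E\,\delta x^{(1)}$.
The first term is unitriangular in $\delta\mathcal E$. We remove it by evaluating on $\ker(S-x^{(1)})$.
What remains is the determinant of $\mathcal E$ on $E_{z^{(1)}}$, which is $\pm\prod_{l>1}(z^{(1)}-z^{(l)})$. Then use induction on $m$.

\subsubsection{}
Let $x,x'$ be positive, with products $z=e^y>z'=e^{y'}$. There is a unique refactorization
\[
(S-x')(S-x)=(S-\tilde x)(S-\tilde x')
\]
in which $\tilde x$ and $\tilde x'$ have the products $z$ and $z'$. We call it an {\it exchange}.
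It is the geometric $R$-matrix (see \cite{LP}), and it is a form of the periodic Pitman transform of \cite{CGS}.

The operator $x-S$ has a positive inverse on $E_{z'}$, by the Neumann series. It follows that $\tilde x'$, $\tilde x$ and $\delta_j:=x_j-\tilde x'_j$ are positive, and that
\[
H(S-x,S-x')=-\frac1N\sum_j\log\delta_j .
\]
The inverse of the exchange is positive for the same reason.
The exchange preserves $\sum(x_j+x'_j)$, and so by \eqref{eq_miura} it preserves $\nu_y\otimes\nu_{y'}$.
This Burke property is proved for inverse Gamma weights in \cite{CGS,Eng}.

Let $\cH_1(y,y')$ be the mean of $H(S-x,S-x')$ under the normalization of $\nu_y\otimes\nu_{y'}$.
We write $\mathrm{f.p.}\int_0^\infty$ for $\lim_{\epsilon\to0}(\int_\epsilon^\infty+\log\epsilon)$, and $\gamma$ for Euler's constant.

\begin{lem}\label{lem_H1}
For $y>y'$ we have
\[
\cH_1(y,y')=\gamma+\mathrm{f.p.}\!\int_0^\infty\frac{\cZ(y+u)\cZ(y'-u)}{\cZ(y)\cZ(y')}
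\Bigl(\frac1{1-e^{-u}}+\frac1{e^{u+y-y'}-1}\Bigr)du .
\]
\end{lem}
\begin{proof}
Write $(S-x')(S-x)=S^2-c_1S+c_2$, and let $\tau=z+z'$ be the trace of the monodromy.
By \eqref{eq_miura}, $\nu_y\otimes\nu_{y'}$ is the measure $e^{-W}dc/(d\tau\,d(zz'))$ on the operators with multipliers $z,z'$ which have a positive solution in $E_z$.

The trace is affine in $c_{1,j+1}$. Its slope is $\zeta_{j-N}$, where $\zeta$ is the solution with $\zeta_j=0$ and $\zeta_{j-1}=1$.
Expanding $\zeta$ in the solutions belonging to $E_z$ and $E_{z'}$, we find the slope $(z-z')/\delta_j$.

Vary $c_{1,j+1}$ alone. As long as $\tau>2\sqrt{zz'}$, the solution with the larger multiplier varies continuously.
It stays positive, because $c_2>0$ implies that a non-negative solution with a zero vanishes identically.
Thus, for $\mu>0$, adding $\mu\delta_j$ to $c_{1,j+1}$ is a bijection onto the corresponding set for the multipliers $ze^u,z'e^{-u}$, where
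\[
\mu\,(z-z')=(e^u-1)(z-z'e^{-u}).
\]
This bijection preserves $dc/(d\tau\,d(zz'))$ and increases $W$ by $\mu\delta_j$. Therefore
\begin{equation}\label{eq_MY}
\E\,e^{-\mu\delta_j}=\frac{\cZ(y+u)\cZ(y'-u)}{\cZ(y)\cZ(y')}.
\end{equation}
Insert this in $-\log\delta=\gamma+\mathrm{f.p.}\int_0^\infty e^{-\mu\delta}\,d\mu/\mu$, and note that $\mu\sim u$ as $u\to0$.
\end{proof}
Formula \eqref{eq_MY} is a discrete form of a known formula for the exponential functional of a Brownian bridge (see \cite{MY}).

\subsection{Many exchanges}
\begin{prop}\label{prop_add}
Let $\cD$ and $\cD'$ be products of $k$ first order operators each. Suppose that the factors are independent, with the normalized laws $\nu_{y_a}$ and $\nu_{y'_b}$, where $y_a>y'_b$ for all $a,b$. Then
\[
\E\,H(\cD,\cD')=\sum_{a,b}\cH_1(y_a,y'_b).
\]
\end{prop}
\begin{proof}
In $\cD'\cD$, move the factors of $\cD'$ to the right by $k^2$ exchanges. Each exchange preserves the product law.
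So it is enough to show that $H(\cD,\cD')$ is the sum of the energies of these exchanges.

The ratio $p_j(Y)/p_j(\cD Y)$ telescopes over the factors of $\cD$, so we may assume that $\cD$ has order one.
Write $\cD'=\cD'_k\cdots\cD'_1$. Put $\cD^{(0)}=\cD$, and let $\cD'_m\cD^{(m-1)}=\cD^{(m)}\tilde\cD'_m$ be the $m$-th exchange.
Take a basis $\psi^1,\dots,\psi^k$ of $Y$ such that $\phi^m:=\tilde\cD'_{m-1}\cdots\tilde\cD'_1\psi^m$ spans $\ker\tilde\cD'_m$.
Row operations give
\[
p_j(Y)=\pm\prod_m\phi^m_j,\qquad p_j(\cD Y)=\pm\prod_m(\cD^{(m-1)}\phi^m)_j ,
\]
which proves the claim.
\end{proof}

\section{Continuation to the Grassmannian}\label{sec_cont}
For $k>1$ the operator $\cD_V$ has no factorization into positive first order operators, as \eqref{eq_min} illustrates.
We first compare the two families of measures at the level of saddle point expansions, and then sum the expansions.

\subsection{A formal identity}
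Let $\by=(y_a)$ be complex, and let $g$ be a holomorphic germ on $\mathcal A_k$ at $\prod(S-e^{y_a/N})$.
Let $\mathsf I_\by[g]$ be the formal stationary phase expansion, as $\sigma\to\infty$, of
\[
\int g\bigl((S-x^{(r)})\cdots(S-x^{(-r)})\bigr)\,e^{-\sigma W}\prod_a\delta\Bigl(\sum_j\log x_j^{(a)}-y_a\Bigr)\prod\frac{dx}{x}
\]
at the non-degenerate critical point $x_j^{(a)}=e^{y_a/N}$. Its coefficients are holomorphic in $\by$.
Such expansions are compatible with changes of variables, iterated integration and differentiation in parameters.
The following is a formal version of Harish-Chandra's limit formula (\cite{HC}).

\begin{lem}\label{lem_formal}
Let $y$ be real. At $y_a=y+2\pi ia$, the series $\Delta(\pa_\by)\,\mathsf I_\by[g]$ is $c$ times the expansion of $\int_{\Gr_+}g(\cD_V)e^{-\sigma W}\Omega$ at $\cD_0$. The constant $c\ne0$ does not depend on $g$ or $\sigma$.
\end{lem}
\begin{proof}
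For $\cD$ near $\cD_0$, take the frame of $\ker\cD$ which agrees with $(e^{-jy_a/N})_a$ in the rows $N-k<j\le N$.
Let $v$ be the rows $1\le j\le N-k$, and let $ze^X$ be the monodromy matrix. It is determined by the rows $-k<j\le0$.
The coefficients of $\cD$ at $j$ determine the row $j-k$ with Jacobian $\pm p_j$.
So $(v,X)$ are local coordinates on $\mathcal A_k$, and $dc/dX$ restricts on $X=0$ to a constant multiple of $\Omega$.

A factorization of $\cD$ near the given one is the same as an $X$-invariant flag near the coordinate flag.
So we may write $X=\bar n(\eta+n)\bar n^{-1}$, where $\eta$ is diagonal, $n$ is strictly upper triangular and $\bar n$ is lower unitriangular.
Then $(v,\eta,n,\bar n)$ are local coordinates on the space of factorizations, and $y_a=y+2\pi ia+\eta_a$.
We have $dX=\pm\Delta(\eta)\,d\eta\,dn\,d\bar n$, and $\Delta(\eta)/\Delta(e^\eta)$ is a holomorphic function of $X$. By \eqref{eq_miura},
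\[
\prod\frac{dx}x=b(v,X)\,dv\,d\eta\,dn\,d\bar n,
\]
where $b$ is holomorphic and $b(v,0)\,dv$ is a non-zero multiple of $\Omega$.

Integrate first over $v$. This is possible by \S\ref{subsub_MR}.
The result is $e^{-\sigma w(X)}$ times a series with coefficients holomorphic in $X$, and at $X=0$ it is a multiple of the expansion on $\Gr_+$.
Write $w(X)=w(0)+\tr\Lambda X+O(X^2)$. The matrix $\Lambda$ is upper triangular, because $n=\bar n=0$ is a critical point.
Its diagonal entries are the $\eta_a$-derivatives of the critical value $N\sum e^{y_a/N}$, so they are distinct.
Normalizing $w(0)=0$, it remains to show that for every germ $h$,
\begin{equation}\label{eq_HC}
\Delta(\pa_\eta)\big|_{\eta=0}\int h(X)\,e^{-\sigma w(X)}\,dn\,d\bar n=c'\,h(0),\qquad c'\neq0 .
\end{equation}

Suppose first that $w=\tr\Lambda X$ and $h=1$, where now $\Lambda$ is any matrix near the given one, with eigenvalues $\mu_a$.
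The phase is linear in $n$. Take the strictly lower entries of $\bar n^{-1}\Lambda\bar n$ as coordinates in place of $\bar n$.
The integral is then a constant times $\sigma^{-k(k-1)/2}e^{-\sigma\sum\mu_a\eta_a}/\Delta(\mu)$.
So the left-hand side of \eqref{eq_HC} is a non-zero constant independent of $\Lambda$ and $\sigma$.
Differentiating in $\Lambda$ proves \eqref{eq_HC} for polynomial $h$. This suffices, since each coefficient depends on a finite jet of $h$.

For general $w$, put $w_\tau=\tr\Lambda X+\tau(w-\tr\Lambda X)$.
At $\eta=0$ the phase vanishes on $n=0$, so its Hessian determinant at the origin does not depend on $\tau$.
Thus each coefficient on the left of \eqref{eq_HC} is analytic in $\tau\in[0,1]$.
All its derivatives of positive order vanish at $\tau=0$, by the linear case.
\end{proof}

\subsection{Borel summation}
For a function $\Phi(\by,\by')$ we put
\[
\mathsf M[\Phi]:=\frac{\Delta(\pa_\by)\Delta(\pa_{\by'})\bigl[\Phi\cdot\prod_a\cZ(y_a)\cZ(y'_a)\bigr]}{\Delta(\pa_\by)\Delta(\pa_{\by'})\prod_a\cZ(y_a)\cZ(y'_a)},
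\]
evaluated at $y_a=y+2\pi ia$ and $y'_a=y'+2\pi ia$. The function $\cH_1$ is continued to complex arguments by Lemma \ref{lem_H1}.

\begin{thm}\label{thm_cont}
We have $\cZ_k(y)=\mathrm{const}\cdot\Delta(\pa_\by)\prod_a\cZ(y_a)|_{y_a=y+2\pi ia}$. For $y>y'$,
\[
\pa_y\pa_{y'}\cH(y,y')=\pa_y\pa_{y'}\,\mathsf M\Bigl[\sum_{a,b}\cH_1(y_a,y'_b)\Bigr].
\]
\end{thm}
The first identity is a form of the Hori--Vafa formula for Grassmannians (\cite{HV}).

\begin{proof}
An expansion in $1/\sigma$ is {\it Gevrey} if the remainder after $m$ terms is at most $C^{m+1}m!\,|\sigma|^{-m}$.
We use Watson's theorem (see \cite{Sok}): a holomorphic function with a Gevrey expansion in a sector $|\arg\sigma|\le\phi$, $\phi>\pi/2$, is the Borel sum of that expansion for large $\sigma>0$.
That is, the Borel transform converges near $0$, continues along $\R_{>0}$, and has the given function as its Laplace transform.
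Exponential and power prefactors are understood below.

Fix $y,y'$ with $y-y'\ge2N$. Consider
\begin{align*}
\mathcal L(\sigma)&=\iint_{\Gr_+\times\Gr_+}H\,e^{-\sigma(W+W')}\,\Omega\,\Omega',\\
\mathcal R(\sigma)&=\Delta(\pa_\by)\Delta(\pa_{\by'})\Bigl[\sum_{a,b}\bigl(\cH_1(y_a,y'_b)+\log\sigma\bigr)\prod_a\cZ(y_a)\cZ(y'_a)\Bigr],
\end{align*}
where the second line is evaluated at $y_a=y+N\log\sigma+2\pi ia$, and similarly for $y'_a$.

{\it Step 1: $\mathcal L$ is the Borel sum of its expansion.}
The function $W+W'$ is proper and analytic, and its only critical point is a non-degenerate minimum.
So the push-forward of $H\,\Omega\,\Omega'$ by $W+W'$ has a density which is real analytic above the minimum.
By the analytic Morse lemma, near the minimum this density is a power times a convergent series. It is therefore the Borel transform of the expansion of $\mathcal L$.

{\it Step 2: the same holds for $\mathcal R$.}
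By \eqref{eq_MB}, $\cZ(N\log s)$ is the Meijer function $G^{N,0}_{0,N}(s^N)$ with all parameters zero.
It is classical that $s^{(N-1)/2}e^{Ns}\cZ(N\log s)$ has a Gevrey expansion in closed subsectors of $|\arg s|<\pi$, and that $\cZ(N\log s)=O(|\log s|^{N})$ as $s\to0$ (\cite[\S5.7]{Luk}, \cite{Bal}).

Let $|\arg\sigma|\le7\pi/12$. Write $e^{y_a/N}=\sigma s_a$ and $e^{y'_b/N}=\sigma s'_b$. Then $s_a$ and $s'_b$ have arguments less than $\pi/16$ in absolute value, and $|s'_b/s_a|<1/4$.
In Lemma \ref{lem_H1} put $t=e^{u/N}$, and rotate the contour to the ray $\arg(t-1)=-\frac12\arg\sigma$.
No pole is crossed, since $|t|>1$. The arguments of $\sigma s_at$ and $\sigma s'_b/t$ stay below $15\pi/16$ in absolute value.
Relative to its value at $t=1$, the exponential factor of the integrand is $e^{-\sigma w}$, where
\[
w=N(t-1)(s_a-s'_b/t),\qquad \re(\sigma w)\ge c\,|\sigma|\,|t-1| .
\]
So the part of the ray away from $t=1$ is exponentially small.
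Near $t=1$ we use $w$ as a coordinate. The integrand is $e^{-\sigma w}/w$ times a function holomorphic in $w$ and uniformly Gevrey in $1/\sigma$.
The pole contributes $-\log\sigma$ to $\cH_1$, and the rest is Gevrey by Watson's lemma.
These estimates are locally uniform in $s_a,s'_b$, so they survive the derivatives. Watson's theorem applies to $\mathcal R$.

{\it Step 3: the expansions are proportional.}
Scaling all $x$ by $\sigma$ adds $N\log\sigma$ to each field and subtracts $\log\sigma$ from the energy of each exchange.
So for real $\by,\by'$, Proposition \ref{prop_add} shows that the bracket in $\mathcal R$ has the expansion $(\mathsf I_\by\otimes\mathsf I_{\by'})[H]$, taken at the unshifted fields.
The coefficients on both sides are holomorphic, so this persists at the complex points.
Now apply Lemma \ref{lem_formal} in both variables.

Thus $\mathcal R=c\,\mathcal L$ for large $\sigma$. The same argument with $H$ replaced by $1$ gives the same constant, and for a single factor it gives the first identity.
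Taking the quotient, we get $\cH=\mathsf M[\sum\cH_1]$ when $y-y'\ge2N$ and $y$ is large.
Both sides of each identity in the statement are real analytic (for $\cH$, by Lemma \ref{lem_Hf} and \eqref{eq_fint} below). Hence the identities hold on the whole range.
\end{proof}

\section{Continuum and thermodynamic limits}\label{sec_limit}
\subsection{The limit $N\to\infty$}
\subsubsection{}
Move the contour in \eqref{eq_MB} to $\mu=s+it$. By Stirling's formula and dominated convergence,
\[
\cZ(N\log s)=(2\pi/s)^{N/2}e^{-Ns}\,\varrho_N(N/s),
\]
where, uniformly for $L$ in a complex neighborhood of any positive number,
\[
\varrho_N(L)\to\frac1{2\pi}\int_\R e^{L(-t^2/2-it/2+1/12)}dt=\frac{e^{-L/24}}{\sqrt{2\pi L}} .
\]
Hence $\cZ(y_N+\eta)$ converges to $e^{-\eta^2/2L}$ after removing a factor of the form $C_Ne^{-c_N\eta}$. Such a factor cancels in $\mathsf M$ and in Lemma \ref{lem_H1}.

Since $\Delta$ is harmonic, we have $\Delta(\pa_\eta)e^{-\sum\eta_a^2/2L}=\Delta(-\eta/L)e^{-\sum\eta_a^2/2L}$. This does not vanish at $\eta_a=2\pi ia$.
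So Theorem \ref{thm_cont} gives $\log\cZ_k(y)=-kNs-ky/2+C'_N+O(1)$, where the error is holomorphic in $L=N/s$. By Proposition \ref{prop_burke},
\begin{equation}\label{eq_mean}
\frac NL\,\lambda''(y_N)\to\frac k{L^2}.
\end{equation}

\subsubsection{}
Consider Lemma \ref{lem_H1} at $(y_N+\eta,y_N+\eta')$ with $\re(\eta-\eta')>0$.
For $u\le\epsilon N$ the ratio of the functions $\cZ$ is $O(e^{-cu^2})$, by the formula above.
For $u\ge\epsilon N$ we use $|\cZ(N\log s)|\le\cZ(N\log\re s)$, which loses a factor $e^{O(N)}$.
The function $\cZ$ is log-concave on $\R$, being a convolution of log-concave functions. So the ratio is $O(e^{-cNu})$ in this range.
Therefore $\cH_1(y_N+\eta,y_N+\eta')\to h(\eta-\eta')$, locally uniformly in complex $\eta,\eta',L$, where
\[
h(d):=\gamma+\mathrm{f.p.}\!\int_0^\infty e^{-u(u+d)/L}\Bigl(\frac1{1-e^{-u}}+\frac1{e^{u+d}-1}\Bigr)du .
\]
By indenting the contour, the convergence extends to the analytic continuation along small circles around the points $d\in2\pi i\Z$.

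Expand both fractions in geometric series. For $\re d>0$ we get
\[
h''(d)=\int_0^\infty e^{-\alpha d}\,m(\alpha)\,d\alpha,\qquad
m(\alpha):=L\alpha^2\sum_{n\in\Z,\ n\le\alpha}e^{-L\alpha(\alpha-n)} .
\]
Put
\[
b_x(t):=\sum_ae^{at}\prod_{b\ne a}\Bigl(1+\frac x{a-b}\Bigr),\qquad b(\alpha):=b_{iL\alpha/2\pi}(2\pi i\alpha).
\]
Using again that $\Delta$ is harmonic, we see that the limit of $\mathsf M$ at $(y_N+\theta,y_N)$ sends $\sum_{a,b}e^{-\alpha(\eta_a-\eta'_b)}$ to $e^{-\alpha\theta}b(\alpha)^2$.
Theorem \ref{thm_cont} and Lemma \ref{lem_Hf} now give, for $\theta>0$,
\begin{equation}\label{eq_phi}
-\pa_1\pa_2f(y_N+\theta,y_N)\to\varphi(\theta):=\int_0^\infty e^{-\alpha\theta}\,b(\alpha)^2m(\alpha)\,d\alpha-\frac k{4\sinh^2(\theta/2)} .
\end{equation}

\subsubsection{}
We also need the convergence at $\theta=0$. In the periodic gauge, $f$ is an affine function plus
\begin{equation}\label{eq_fint}
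\E\log\sum_IU_IV_I\exp\Bigl(\frac{y_1-y_2}N\sum_{j\in I}j\Bigr).
\end{equation}
Here $U_I,V_I>0$ are the Pl\"ucker coordinates. Their laws are given by Proposition \ref{prop_burke}, for $U$ after the reflection $(j,t)\mapsto(-j,-t)$.
We have seen that $\cZ_k$ does not vanish near the relevant points for large $N$.
So $f(y_N+\theta,y_N)$ is holomorphic for $|\theta|<1/k$ and $L$ in a fixed complex neighborhood.
The convergence \eqref{eq_phi} holds uniformly on a small circle around $\theta=0$. By the maximum principle it holds inside the circle.

Thus \eqref{eq_phi} holds for $\theta\ge0$ together with all derivatives in $\theta$ and $L$.
In these variables $\pa_1=\pa_\theta$ and $\pa_1+\pa_2=-\frac LN\pa_L$.
Combining \eqref{eq_Tlim}, Theorem \ref{thm_R} and \eqref{eq_mean}, we obtain
\begin{equation}\label{eq_Fphi}
\cF_{k,L}(\theta)=\frac{L^2}k\,\pa_L\pa_\theta^2\varphi(\theta).
\end{equation}
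Negative $\theta$ is reduced to this case by exchanging the two fields, since the convergence is locally uniform in $L$.

\subsection{A Green function}
For $x>0$, let $G_x(t)$ be the diagonal value of the Dirichlet Green function on $(0,\infty)$ of
\begin{equation}\label{eq_hul}
-\frac{d^2}{dt^2}+\frac{k^2+x^2}4+\frac{kx}2\coth\frac t2 .
\end{equation}

\begin{lem}\label{lem_green}
We have
\[
\varphi(\theta)=\frac k{8\pi^2}\int_0^\infty\cos\frac{\theta t}{2\pi}\;\frac{t\,G_{Lt/4\pi^2}(t)}{\sinh^2(t/2)}\,dt .
\]
\end{lem}
\begin{proof}
Substitution of series in $e^{-t}$ shows that \eqref{eq_hul} annihilates
\begin{align*}
g_x(t)&=\frac{(1+x)_{k-1}}{(k-1)!}\,e^{(k+x)t/2}\,{}_2F_1(-k,-x;1-k-x;e^{-t}),\\
\tilde g_x(t)&=\frac{(k-1)!}{(1+x)_{k}}\,e^{-(k+x)t/2}\,{}_2F_1(k,x;1+k+x;e^{-t}).
\end{align*}
By Euler's transformation, $g_x=2\sinh(t/2)\,e^{xt/2}\,b_x(t)$. By the Chu--Vandermonde identity $b_x(0)=k$, and then the equation gives $g_x=kt+\frac12k^2xt^2+O(t^3)$.
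The Wronskian is $1$, so
\[
G_x(t)=g_x(t)\tilde g_x(t)=g_x(t)^2\int_t^{+\infty}g_x^{-2}.
\]
For $\re x\ge0$, the $n$-th coefficient of the second hypergeometric series is $O((1+|x|)^{k+1}n^{-2})$. So $G_x(t)$ has polynomial growth for $\re t\geq0$, $\re x\ge0$.

Let $\theta>0$. Write the cosine as the real part of $e^{i\theta t/2\pi}$ and rotate the contour to $t=2\pi i\alpha$, passing to the right of the points $2\pi in$.
Near such a point $G_x(t)\sim t-2\pi in$, and the half circle contributes $-kne^{-n\theta}$. The sum over $n\ge1$ is $-k/(4\sinh^2(\theta/2))$.
The rest of the contour contributes
\begin{equation}\label{eq_rot}
\int_0^\infty e^{-\alpha\theta}\,\frac{k\alpha\,\re G_x(2\pi i\alpha)}{2\sin^2\pi\alpha}\,d\alpha,\qquad x=\frac{iL\alpha}{2\pi}.
\end{equation}

Let $n<\alpha<n+1$. Since $g_{-x}(-t)=-g_x(t)$, we have $2\re G_x=c_n\,g_x^2$, where $c_n$ is the integral of $g_x^{-2}$ along a horizontal line between $2\pi in$ and $2\pi i(n+1)$.
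Zeros of $g_x$ outside $2\pi i\Z$ give no residues, because $g_x''$ vanishes there.
The shift $t\mapsto t+2\pi i$ multiplies $g_x^{-2}$ by $e^{L\alpha}$, so $c_n=e^{L\alpha n}c_0$.
The residue at $0$ is $-x/k$, so $c_{-1}-c_0=L\alpha/k$. Hence
\[
c_n=-\frac{L\alpha}k\,\frac{e^{L\alpha n}}{1-e^{-L\alpha}},\qquad
g_x(2\pi i\alpha)^2=-4\sin^2(\pi\alpha)\,e^{-L\alpha^2}\,b(\alpha)^2 .
\]
So the integrand of \eqref{eq_rot} is $e^{-\alpha\theta}b(\alpha)^2m(\alpha)$, in agreement with \eqref{eq_phi}. The case $\theta=0$ follows by continuity.
\end{proof}

\subsection{Conclusion}
Put $\xi=x/k$. For $|\arg\xi|<\pi/4$ the potential in \eqref{eq_hul} has real part at least $k^2/4$.
The Feynman--Kac formula then gives $|kG_{k\xi}(t)|\le1$. By Cauchy's estimate,
\begin{equation}\label{eq_dom}
|k^2\,\pa_xG_x(t)|\le C/\xi\qquad(\xi>0),
\end{equation}
with an absolute constant $C$. So we may differentiate under the integral in Lemma \ref{lem_green}, and \eqref{eq_Fphi} gives the formula for finitely many lines.

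\begin{thm}\label{thm_finite}
For odd $k$, $L>0$ and $\theta\in\R$, the limit $\cF_{k,L}(\theta)$ exists and
\[
\cF_{k,L}(\theta)=-\frac{L^2}{128\pi^6}\int_0^\infty\cos\frac{\theta t}{2\pi}\;\frac{t^4}{\sinh^2(t/2)}\;\pa_xG_x(t)\Big|_{x=Lt/4\pi^2}\,dt .
\]
\end{thm}

\begin{thm}\label{thm_main}
For every $\rho>0$ and $\theta\in\R$ we have $\cF_{k,k/\rho}(\theta)\to\cF_\rho(\theta)$ as $k\to\infty$ through odd values, where $\cF_\rho$ is the integral given in the introduction.
\end{thm}
\begin{proof}
Fix $t>0$ and rescale space around $t$ by the factor $k$. The potential then tends to a constant and the boundary recedes to infinity.
Dominated convergence in the Feynman--Kac formula gives
\[
kG_{k\xi}(t)\to\bigl(1+2\xi\coth(t/2)+\xi^2\bigr)^{-1/2}.
\]
By Vitali's theorem the $\xi$-derivatives converge as well:
\[
-k^2\,\pa_xG_x(t)\big|_{x=k\xi}\to\frac{\xi+\coth(t/2)}{\bigl(1+2\xi\coth(t/2)+\xi^2\bigr)^{3/2}} .
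\]
In Theorem \ref{thm_finite} we have $\xi=t/(4\pi^2\rho)$. By \eqref{eq_dom} the integrand, including the prefactor, is bounded by $C_\rho\,t^3/\sinh^2(t/2)$.
Pass to the limit and put $t=2u$.
\end{proof}

\begin{cor}\label{cor_main}
For every $\rho>0$ we have $0<\cF_\rho(0)<1/6$. Moreover
\[
\lim_{\rho\to0}\cF_\rho(0)=\frac16,\qquad
\lim_{\rho\to\infty}\rho^2\cF_\rho(0)=\frac{3\zeta(3)}{4\pi^6}.
\]
\end{cor}
\begin{proof}
The last fraction in the definition of $\cF_\rho$ lies in $(0,1)$ and tends to $1$ as $\xi\to\infty$.
After division by $\xi^2$ it is at most $1+\coth u$, and it tends to $\coth u$ as $\xi\to0$.
The claims follow by dominated convergence from
\[
\int_0^\infty\frac{u^2\,du}{\sinh^2u}=\frac{\pi^2}6,\qquad
\int_0^\infty\frac{u^4\cosh u}{\sinh^3u}\,du=3\zeta(3).\qedhere
\]
\end{proof}

\end{document}
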